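\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ff}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\DJu}{\mathcal U_q^{DJ}}
\newcommand{\Dr}{\mathcal U_q^{Dr}}
\newcommand{\Us}{\mathcal U_q^{\sigma}}
\newcommand{\Ut}{\widetilde{\mathcal U}_q^{\sigma}}
\newcommand{\Uh}{\widehat{\mathcal U}}
\newcommand{\td}{\tilde d}
\newcommand{\Ad}{\operatorname{Ad}}
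\newcommand{\CT}{\operatorname{CT}}
\newcommand{\qb}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\begin{document}

\title[Drinfeld's isomorphism: the range of the parameter]{DRINFELD'S ISOMORPHISM FOR AFFINE QUANTUM ALGEBRAS: THE EXACT RANGE OF THE PARAMETER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field, the Drinfeld realization and the Drinfeld--Jimbo presentation of an affine quantum algebra, untwisted or twisted, are shown to be isomorphic if and only if $q$ is not a root of unity. At roots of unity, finitely many orders excepted, we find the loop presentation that the Drinfeld--Jimbo algebra does have. In it the central element $C$ is replaced by two formal changes of the loop coordinate, whose coefficients are infinitely many algebraically independent central elements.
\end{abstract}

\maketitle

\section{INTRODUCTION.}

Fix an affine Dynkin diagram $X_{\tilde n}^{(k)}$, a field $\K$, and $q\in\K^\times$ with $q_i^2\ne1$ at every vertex. This is all one needs to write down the Drinfeld--Jimbo presentation $\DJu$ and the Drinfeld realization $\Dr$. We determine when these two algebras are isomorphic, and how they differ when they are not. The results hold in every affine type and in every characteristic.

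\medskip
{\bf A.} $\DJu\cong\Dr$ \emph{if and only if $q$ is not a root of unity} (Theorem \ref{main}). At a root of unity $\Dr$ is not finitely presented, so no isomorphism of any kind exists.

\medskip
{\bf B.} Let $\ell$ be the order of $q^2$, suitably modified in the twisted types. In Drinfeld's relations replace the substitutions $u\mapsto C^{\pm1}u$ by
$$u\mapsto C^{\pm1}u\,(1+\gamma^\pm_\ell u^\ell+\gamma^\pm_{2\ell}u^{2\ell}+\cdots),$$
where the $\gamma_m^\pm$ are new central generators, and call the resulting algebra $\Us$ (Definition \ref{def}). \emph{Then $\DJu\cong\Us$, provided $[m]_{q_i}\neq0$ for all $i$ and all $m$ up to an explicit bound $L\le21$} (Theorem \ref{rel}). Thus $\DJu$ is a free module over the polynomial ring $\K[\gamma_m^\pm]$, and $\Dr$ is its quotient by the $\gamma_m^\pm$.

\medskip
{\bf C.} \emph{If $[m]_{q_i}\ne0$ for all $i$ and all $m\le6$, the positive part of $\DJu$ has character}
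$$\prod_{\alpha>0}(1-e^\alpha)^{-\operatorname{mult}\alpha}\prod_{n\ge1}(1-e^{n\ell\delta})^{-1}$$
(Corollary \ref{char}). The second product is absent if $q$ is not a root of unity.

\medskip
The isomorphism was stated by Drinfeld \cite{Dr}, and Beck \cite{Be} established the relations in the untwisted case. For all types, Damiani \cite{Da1} simplified the relations and constructed a surjection $\psi:\Dr\to\DJu$ over $\C(q)$; in \cite{Da2} she proved that $\psi$ is injective. We use her theorem as an input. It is routinely applied to complex numbers $q$ that are not roots of unity, and for such parameters related results are available: Tanisaki \cite{Ta} proved the nondegeneracy of the Drinfeld pairing over any field, and Negu\c t and Wang \cite{NW} compared the twisted Drinfeld relations with shuffle algebras. Jiang and Jing \cite{JJ} compare divided power forms inside the generic algebra, which is a different question.

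The main novelty is therefore at roots of unity. There one usually specializes an integral form of the generic algebra, as in \cite{BK} and \cite{AN}. In \cite[Remark 1.9]{BK} this specialization is said to be presented by the Drinfeld--Jimbo relations. Our results show that it is not: infinitely many relations are missing, and it is the Drinfeld relations that present it. The phenomenon has a classical analogue in characteristic $p$, where the space $\Omega^1/d\K[t^{\pm1}]$, which governs central extensions of loop algebras \cite{Ka}, is infinite dimensional.

Statement A has no exceptions, whereas B and C leave out finitely many orders. Some exclusion is necessary (Remark \ref{small}), but we do not claim that our bounds are the best possible.

\medskip
Sections 1--3 fix the notations, define $\Us$, and recall the generic theorem. In section 4 we construct a quotient $\Uh$ of $\Us$ with a triangular decomposition, by the usual method (compare \cite{He}). Section 5 deduces that $\Dr$ is not finitely presented at roots of unity.

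Section 6 bounds $\DJu$ from above. A lowest weight argument in the spirit of Gabber and Kac \cite{GK} confines the excess to imaginary degrees, and commutation with imaginary root vectors, a device used throughout \cite{Be} and \cite{Da1}, shows that each such degree contributes at most one element. In section 7 the two bounds meet and give $\DJu\cong\Uh$. Section 8 proves $\Uh=\Us$. An index of notations forms section 9.

\section{PRELIMINARIES: NOTATIONS.}

\begin{nota}
We follow \cite[\S\S1--2]{Da1}. The set of vertices is $I=\{0\}\cup I_0$. We have $(\alpha_i|\alpha_j)=d_ia_{ij}$ with $\min_{i\in I_0}d_i=1$, and $\delta=\alpha_0+\theta$ with $\theta=\sum_{i\in I_0}r_i\alpha_i$. For $i\in I_0$ put $\td_i=1$ in the untwisted types and in type $A_{2n}^{(2)}$, and $\td_i=d_i$ otherwise. Put $\td_{ij}=\max(\td_i,\td_j)$ and $\td=\max_i\td_i$. The vertex $1$ of $A_{2n}^{(2)}$, for which $d_1=1$, is called \emph{exceptional}.

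Our algebras are graded by the root lattice, which carries its usual partial order. An element of degree $\beta+m\delta$, with $\beta\in\bigoplus_{i\in I_0}\Z\alpha_i$, has \emph{weight} $\beta$ and \emph{$\delta$-degree} $m$. We write $[a,b]_t=ab-tba$ and $\Z_+=\{1,2,\dots\}$.
\end{nota}

\begin{nota}
Throughout, $q_i=q^{d_i}$ and $q_i^2\ne1$ for all $i\in I$. For $L\in\Z_+$ consider the condition
\begin{equation}\tag{$H_L$}
[m]_{q_i}\ne0\qquad(i\in I,\ 1\le m\le L).
\end{equation}
Put $\xi=-q^2$ in type $A_{2n}^{(2)}$ and $\xi=q^2$ otherwise. Let $\ell\le\infty$ be the order of the subgroup of $\bar\K^\times$ generated by $\xi$ and the $\td$-th roots of $1$. So $\ell<\infty$ exactly when $q$ is a root of unity. If $\ell=\infty$ we read $\ell\Z_+$ as the empty set. Under $(H_6)$ the order of $\xi$ exceeds $4$.
\end{nota}

\begin{defi}
$\DJu$ is the $\K$-algebra generated by $E_i,F_i,K_i^{\pm1}$ $(i\in I)$, where the $K_i$ commute,
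$$K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\quad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\quad[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},$$
and the Serre elements $S_{ij}=\sum_a(-1)^a\qb{1-a_{ij}}a_{q_i}E_i^aE_jE_i^{1-a_{ij}-a}$ $(i\neq j)$ vanish, as do their analogues in the $F$'s.
\end{defi}

\begin{nota}
For $i,j\in I_0$ define a multiset $\Lambda_{ij}$ as follows. It is empty if $a_{ij}=0$, and it is $\{q^4,-q^{-2}\}$ if $i=j$ is exceptional. Otherwise it consists of the $\td_{ij}$ roots of $\lambda^{\td_{ij}}=q^{(\alpha_i|\alpha_j)}$. Put
$$g_{ij}(t)=g_{ji}(t)=\prod_{\lambda\in\Lambda_{ij}}\frac{1-\lambda^{-1}t}{1-\lambda t}\in\Z[q^{\pm1}][[t^{\td_{ij}}]].$$
The coefficient of $t^{\td_i}$ in $g_{ii}$ is $q_i^2-q_i^{-2}$, multiplied by $[3]_q$ if $i$ is exceptional. It is nonzero under $(H_6)$.
\end{nota}

\begin{rem}\label{eta}
Let $\ell<\infty$. Then $\lambda^\ell=1$ for $\lambda\in\Lambda_{ii}$. For $i\ne j$ and $\lambda\in\Lambda_{ij}$ we have $\lambda^\ell=q^{\ell(\alpha_i|\alpha_j)/\td_{ij}}=\pm1$. The diagram on $I_0$ is a tree, so we can fix signs $\eta_i$ such that $\eta_j=\lambda^\ell\eta_i$ for all $i,j$ and all $\lambda\in\Lambda_{ij}$.
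\end{rem}

\section{The ALGEBRAS $\Dr$ and $\Us$: DEFINITION.}

The loop generators are $X_{i,r}^\pm$, of degree $\pm\alpha_i+r\delta$, for $i\in I_0$ and $r\in\td_i\Z$. We call $r$ the \emph{mode}.

\begin{nota}\label{R}
Let $\R$ be a family of homogeneous relations over $\Z[q^{\pm1}]$, each involving only the $X^+$'s or only the $X^-$'s. We require that they hold in the Drinfeld realization over $\C(q)$, and that $\R$ be stable under the shift $X^\pm_{i,r}\mapsto X^\pm_{i,r\mp\td_i}$ and its inverse. We also require that $\R$ contain the following relations for $X=X^+$, and their mirror images (all words reversed) for $X=X^-$:
\begin{align}
&\operatorname{Sym}_{r,s}\,[X_{i,r+\td_i},X_{i,s}]_{q_i^2}=0&&(i\text{ not exceptional}),\tag{$X1$}\\
&\operatorname{Sym}_{r,s}\big([X_{1,r+2},X_{1,s}]_{q^2}-q^4[X_{1,r+1},X_{1,s+1}]_{q^{-6}}\big)=0&&(A_{2n}^{(2)}),\tag{$X2$}\\
&[[X_{1,r+1},X_{1,r}]_{q^2},X_{1,r}]_{q^4}=0&&(A_{2n}^{(2)}),\tag{$X3$}\\
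&\textstyle\sum_a(-1)^a\qb{1-a_{ij}}a_{q_i}X_{i,r}^aX_{j,s}X_{i,r}^{1-a_{ij}-a}=0&&(i\ne j).\tag{$S$}
\end{align}
Symmetrizations are taken over the distinct permutations of the modes.

The standard choice of $\R$ is Drinfeld's list $(XD^\pm)$--$(S3^\pm)$ in \cite[Proposition 4.25]{Da1} together with $(S)$. In the untwisted types $(S)$ is already in that list. In the twisted types it follows from the list over $\C(q)$, and it appears as a defining relation in \cite[Theorem 11.18]{Da1}. Our results hold for every choice of $\R$.
\end{nota}

\begin{defi}\label{def}
Let $Z=\K[\gamma_m^+,\gamma_m^-\mid m\in\ell\Z_+]$, with $\deg\gamma_m^\pm=\pm m\delta$, and put
$$\sigma_i^\pm(u)=C^{\pm1}u\Big(1+\sum_{m\in\ell\Z_+}\eta_i^{m/\ell}\gamma_m^\pm u^m\Big).$$
The algebra $\Ut$ is generated over the central ring $Z[C^{\pm1}]$ by the $X_{i,r}^\pm$, by $k_i^{\pm1}$, and by the coefficients of $\Phi_i^\pm(u)=1+\sum_{a\in\td_i\Z_+}\varphi_{i,a}^\pm u^a$ $(i\in I_0)$, where $\deg\varphi^\pm_{i,a}=\pm a\delta$.

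For $f=\sum f_rz^r$ write $X_i^\pm(f)=\sum f_rX_{i,r}^\pm$. Let $\Ad$ denote conjugation, and let $\CT$ denote the constant term of a Laurent series in $u$. The relations are the following.

\smallskip\noindent
$(K)$\quad The $k_i$ commute with each other and with the $\varphi$'s, and $\Ad k_i\,X_{j,r}^\pm=q_i^{\pm a_{ij}}X_{j,r}^\pm$.
\begin{equation}\tag{$HX$}
\begin{aligned}
\Ad\Phi_i^+(u)X_j^+(f)&=X_j^+(g_{ij}(uz)f),&\Ad\Phi_i^+(u)X_j^-(f)&=X_j^-(g_{ij}(\sigma_i^+(u)z)^{-1}f),\\
\Ad\Phi_i^-(u)X_j^-(f)&=X_j^-(g_{ij}(u/z)f),&\Ad\Phi_i^-(u)X_j^+(f)&=X_j^+(g_{ij}(\sigma_i^-(u)/z)^{-1}f).
\end{aligned}
\end{equation}
\begin{equation}\tag{$XX$}
[X_i^+(f),X_j^-(h)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\CT\Big(f\big(\tfrac1u\big)h\big(\tfrac1{\sigma_i^+(u)}\big)k_i\Phi_i^+(u)-f(\sigma_i^-(u))h(u)k_i^{-1}\Phi_i^-(u)\Big).
\end{equation}
\begin{equation}\tag{$HH$}
\Ad\Phi_i^\pm(u)\Phi_j^\pm(u')=R_{ij}^\pm(u,u')\Phi_j^\pm(u'),\qquad\Ad\Phi_i^+(u)\Phi_j^-(u')=R_{ij}^0(u,u')\Phi_j^-(u').
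\end{equation}
Here
$$R_{ij}^\pm(u,u')=\frac{g_{ij}(u/u')}{g_{ij}(\sigma_i^\pm(u)/\sigma_j^\pm(u'))},\qquad R_{ij}^0(u,u')=\frac{g_{ij}(u\sigma_j^-(u'))}{g_{ij}(\sigma_i^+(u)u')};$$
these are power series by Lemma \ref{cartan}. Finally,
$$\Us=\Ut/(\R),\qquad\Dr=\Us/(\gamma_m^\pm\mid m\in\ell\Z_+).$$
\end{defi}

\begin{rem}
The series $\sigma_i^\pm(u)^{\td}$ involves only powers of $u^{\td}$, because either $\td\mid\ell$ or $\td=\operatorname{char}\K$. So the relations respect the restrictions on the indices.

For $\gamma=0$ they are those of \cite[Proposition 4.25]{Da1}, written in terms of $\varphi^\pm_{i,a}=\tilde H^\pm_{i,\pm a}$ so as to make sense in any characteristic. If $q$ is not a root of unity, then $\Us=\Dr$.
\end{rem}

\begin{lem}\label{cartan}
i) $R_{ij}^\pm$ and $R_{ij}^0$ belong to $1+uu'Z[C^{\pm1}][[u,u']]$.

ii) Let $\Hh$ be the algebra generated over $Z[C^{\pm1},k_i^{\pm1}]$ by the $\varphi$'s, subject to $(HH)$. Then the ordered monomials in the $\varphi$'s form a basis of $\Hh$ over this ring.
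\end{lem}

\begin{proof}
i) The claim for $R^0$ is clear. If $\lambda$ or $\lambda^{-1}$ is in $\Lambda_{ij}$, then $\sigma_j^\pm(\lambda u)=\lambda\sigma_i^\pm(u)$ by Remark \ref{eta}. Hence
$$D_\lambda(u,u')=\frac{\sigma_j^\pm(u')-\lambda\sigma_i^\pm(u)}{C^{\pm1}(u'-\lambda u)}$$
is a power series with constant term $1$. The series $D_\lambda(u,0)$ and $D_\lambda(0,u')$ do not depend on $\lambda$. Put
$$\omega_{ij}^\pm(u,u')=\prod_{\lambda\in\Lambda_{ij}}\frac{D_\lambda(u,u')}{D_\lambda(u,0)D_\lambda(0,u')}\in1+uu'Z[C^{\pm1}][[u,u']].$$
Then $R_{ij}^\pm(u,u')=\prod_{\lambda\in\Lambda_{ij}}D_\lambda/D_{\lambda^{-1}}=\omega_{ij}^\pm(u,u')/\omega_{ji}^\pm(u',u)$.

ii) By i), the commutator of two $\varphi$'s has smaller total index, so the ordered monomials span.

The polynomial ring in the $\varphi$'s is a commutative and cocommutative bialgebra in which the $\Phi_i^\pm(u)$ are group-like. It has a bicharacter $\omega$ with value $\omega_{ij}^\pm$ on $(\Phi_i^\pm(u),\Phi_j^\pm(u'))$, value $R_{ij}^0$ on $(\Phi_i^+(u),\Phi_j^-(u'))$, and value $1$ on $(\Phi_i^-(u),\Phi_j^+(u'))$. The twisted product $a*b=\sum\omega(a_{(1)},b_{(1)})a_{(2)}b_{(2)}$ is associative and satisfies $(HH)$. It equals $ab$ up to terms of smaller total index. This proves independence.
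\end{proof}

\begin{rem}\label{tau}
i) The assignment
$$X_{i,r}^\pm\mapsto X_{i,r\mp\td_i}^\pm,\qquad k_i\mapsto C^{-\td_i}k_i,\qquad\Phi_i^\pm(u)\mapsto\big(C^{\pm1}u/\sigma_i^\pm(u)\big)^{\td_i}\Phi_i^\pm(u)$$
defines a $Z[C^{\pm1}]$-linear automorphism $\tau$ of $\Us$.

ii) Put $\psi_{i;r,s}=(q_i-q_i^{-1})C^sk_i^{-1}[X_{i,r}^+,X_{i,s}^-]$. By $(XX)$, $\psi_{i;a,0}=\varphi^+_{i,a}$ for $a>0$. If $\td_i=1$ and $m\in\ell\Z_+$, then
\begin{equation}\label{gamma}
\psi_{i;m,0}-\psi_{i;m-1,1}=\pm\gamma_m^++(\text{a polynomial in }\gamma_n^+,\varphi^+_{i,n},\ n<m),
\end{equation}
and this polynomial vanishes when all its $\gamma_n^+$ do. In the same way $\varphi^-_{i,a}$ and $\gamma_m^-$ are obtained from commutators with modes $\le0$.
\end{rem}

\section{The GENERIC ISOMORPHISM and the INTEGRAL FORMS.}

\begin{nota}
Choose a discrete valuation ring $\Oo$ with residue field $\K$ and fraction field $\F$ of characteristic $0$. Choose a lift $v\in\Oo$ of $q$ that is transcendental over $\mathbb Q$. For instance, take $\Oo=\K[[t]]$ in characteristic $0$ and a Cohen ring otherwise; both are uncountable, so $v$ exists. Put $v_i=v^{d_i}$.

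Let $A$ be the $\Oo$-algebra defined by the Drinfeld--Jimbo relations with parameter $v$. Then $A\otimes\K=\DJu$, and $U=A\otimes\F$ is the generic algebra. The image $\bar A$ of $A$ in $U$ is $A$ modulo torsion. The algebra $\bar A\otimes\K$ is the usual non-restricted specialization.

We have $A=A^-\otimes A^0\otimes A^+$, where $A^\pm$ is defined by the Serre relations and $A^0=\Oo[K_i^{\pm1}]$. The standard proof applies, since the $v_i-v_i^{-1}$ are units. Let $P\subset A$ be the subalgebra generated by all the generators except $F_0$. It is presented by the relations among these generators. Let $\bar P$ be its image in $\bar A$, and $P^0$ its part of $\delta$-degree $0$.
\end{nota}

The next theorem is proved over $\C(q)$. It is defined over $\mathbb Q(q)$, so it holds over $\F$. The $T_{\lambda_i}$ are the braid group automorphisms attached to the fundamental translations.

\begin{thm}[{\cite[\S12]{Da1}, \cite[\S\S2, 4, 5, 9]{Da2}}]\label{gen}
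The algebra $U$ contains elements
$$C=K_\delta,\quad k_i=K_i,\quad X^+_{i,\td_ir}=\pm T_{\lambda_i}^{-r}(E_i),\quad X^-_{i,\td_ir}=\pm T_{\lambda_i}^r(F_i),\quad\varphi_{i,a}^\pm\in U^\pm$$
that satisfy the relations of $\Dr$ with parameter $v$. Here $X^+_{i,0}=E_i$, $X^-_{i,0}=F_i$, and $X^\pm_{i,r}\in U^0U^+$ for $r>0$. The map $\tau$ is an automorphism of $U$.

Let $N^\pm$ be generated by the $X^\pm_{i,r}$, and $H$ by the $C^{\pm1},k_i^{\pm1},\varphi^\pm_{i,a}$. Then the ordered monomials are a basis of $H$, and multiplication $N^-\otimes H\otimes N^+\to U$ is bijective.
\end{thm}

\begin{nota}
Let $\Ff^\pm$ be the free $\Oo$-algebra on the $X_{i,r}^\pm$, and let $\J^\pm$ be the kernel of $\Ff^\pm\to U$. A subscript $\K$ denotes reduction to $\K$. Let $\Hh_\Oo\subset H$ be the $\Oo$-span of the ordered monomials. By Theorem \ref{gen},
$$\bar U=(\Ff^-/\J^-)\otimes\Hh_\Oo\otimes(\Ff^+/\J^+)$$
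is the $\Oo$-subalgebra of $U$ generated by the Drinfeld generators.
\end{nota}

\begin{lem}\label{int}
Assume $(H_6)$.

i) $E_0=K_0w$, where $w$ is an $\Oo$-combination of words of weight $-\theta$ in the $X^-_{j,r}$, each with one mode equal to $1$ and the others $0$. Symmetrically, $F_0=w'K_0^{-1}$, where $w'$ is a combination of words in the $X^+_{j,r}$ with one mode $-1$ and the others $0$.

ii) $\bar U=\bar A$. Moreover $\varphi^\pm_{i,a}\in\bar A^\pm$, and $X^\pm_{i,r}\in\bar P$ for $r\ge0$.
\end{lem}

\begin{proof}
The formulas for the $T_j^{\pm1}$ divide only by $[m]_{v_j}!$ with $m\le4$. So the braid group preserves $\bar A$, which gives $\bar U\subset\bar A$. The last assertions of ii) follow from the triangular decomposition, and $\bar A\subset\bar U$ follows from i).

For i) we use the proof of \cite[Theorem 12.11]{Da1}. It provides $i\in I_0$ with $\td_i=1$ and $r_i\le2$, and an element $f\in U^-$ of degree $-\theta+(r_i-1)\alpha_i$ that is a braid group image of some $F_j$. Up to a sign and a monomial in the $K$'s, $T_{\lambda_i}(f)$ equals $E_0$ if $r_i=1$, and $[E_0,E_i]_{v_i^{a_{i0}}}$ with $a_{i0}\neq0$ if $r_i=2$. In the second case
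$$[[E_0,E_i]_{v_i^{a_{i0}}},F_i]=-[a_{i0}]_{v_i}K_iE_0,$$
and $[a_{i0}]_{v_i}$ is a unit. Now $f\in\bar A^-$ is an $\Oo$-combination of words in the $F_j$ $(j\in I_0)$ in which $F_i$ occurs once. The map $T_{\lambda_i}$ sends $F_i$ to $\pm X^-_{i,1}$ and fixes the other $F_j$. This proves i).
\end{proof}

\section{The TRIANGULAR DECOMPOSITION.}

In this section and the next, no condition $(H_L)$ is assumed.

\begin{lem}
Multiplication $\Ff^-_\K\otimes\Hh\otimes\Ff^+_\K\to\Ut$ is bijective.
\end{lem}

\begin{proof}
Use $(K)$, $(HX)$ and $(XX)$ to move the $X^-$'s to the left and the $X^+$'s to the right. The conjugations prescribed by $(K)$ and $(HX)$ commute with each other, and the $R$'s are central. So these rules are compatible with the relations of $\Hh$. By the diamond lemma \cite{Bg}, it remains to check that $(XX)$ is compatible with conjugation by $k_l$, which is clear, and by $\Phi_l^\pm(x)$.

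Conjugating the left side of $(XX)$ by $\Phi_l^+(x)$ multiplies $f$ by $g_{li}(xz)$ and $h$ by $g_{li}(\sigma_l^+(x)z)^{-1}$. This multiplies the two terms on the right side by
$$\frac{g_{li}(x/u)}{g_{li}(\sigma_l^+(x)/\sigma_i^+(u))}=R_{li}^+(x,u)\qquad\text{and}\qquad\frac{g_{li}(x\sigma_i^-(u))}{g_{li}(\sigma_l^+(x)u)}=R_{li}^0(x,u),$$
as $(HH)$ prescribes. For $\Phi_l^-(x)$ the two factors are $R_{il}^0(u,x)^{-1}$ and $R_{li}^-(x,u)$, again as prescribed.
\end{proof}

\begin{rem}
Let $y=X^+_{j_1}(f_1)\cdots X^+_{j_n}(f_n)$. Applying $(XX)$ and moving the $\Phi$'s to the left gives
\begin{equation}\label{der}
(q_i-q_i^{-1})[y,X_i^-(h)]=\CT\Big(h\big(\tfrac1{\sigma_i^+(u)}\big)k_i\Phi_i^+(u)\,\partial_i^+(u)y-h(u)k_i^{-1}\Phi_i^-(u)\,\partial_i^-(\sigma_i^-(u))y\Big),
\end{equation}
where
$$\partial_i^\pm(u)y=\sum_{a:\,j_a=i}f_a(u^{\mp1})\prod_{b<a}X^+_{j_b}\Big(q^{\mp(\alpha_i|\alpha_{j_b})}g_{ij_b}(uz^{\pm1})^{\mp1}f_b\Big)\prod_{b>a}X^+_{j_b}(f_b).$$
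The point is that the operators $\partial_i^\pm(u)$ \emph{do not involve the $\gamma$'s}. With $v$ in place of $q$ they are maps $\Ff^+\to\Ff^+((u))$.

For words in the $X^-$'s there is a mirror formula, with the $\Phi$'s moved to the right. Its operators are also free of $\gamma$'s, and are evaluated at $\sigma_i^+(u)$ and at $u$.
\end{rem}

\begin{prop}\label{tri}
i) The coefficients of $\partial_i^\pm(u)$ preserve $\J^+$, and their mirror images preserve $\J^-$.

ii) Let $\Uh=\Ut/(\J^+_\K,\J^-_\K)$. Then $\Uh$ is a quotient of $\Us$, and
$$\Uh\cong(\Ff^-/\J^-)_\K\otimes\Hh\otimes(\Ff^+/\J^+)_\K.$$
In particular $\Uh$ is a free $Z$-module, and its quotient by the $\gamma$'s is $\bar U_\K$.
\end{prop}

\begin{proof}
i) Let $y\in\J^+$, and apply \eqref{der} in $U$, where $\gamma=0$, with $h=z^s$ for all $s$. The left side vanishes. The elements $k_i\varphi^+_{i,a}$ and $k_i^{-1}\varphi^-_{i,a}$ ($a\in\td_i\N$, with $\varphi^\pm_{i,0}=1$) are linearly independent over $\F[C^{\pm1}]$. By Theorem \ref{gen}, every coefficient of $\partial_i^\pm(u)y$ therefore vanishes in $U$. The case of $\J^-$ is symmetric.

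ii) Conjugation by the $\Phi$'s in $U$ shows that $\J^\pm$ is stable under the coefficients of the automorphisms $X_j(f)\mapsto X_j(g_{ij}(uz^{\pm1})f)$ and of their inverses. The conjugations in $(HX)$ are obtained from these by substituting a series for $u$. Together with i) and \eqref{der}, this shows that
$$\J^-_\K\otimes\Hh\otimes\Ff^+_\K+\Ff^-_\K\otimes\Hh\otimes\J^+_\K$$
is a two-sided ideal of $\Ut$. It contains $\R$.
\end{proof}

\section{$\Dr$ at ROOTS of UNITY.}

\begin{thm}\label{nfp}
If $q$ is a root of unity, $\Dr$ is not a finitely presented $\K$-algebra.
\end{thm}

\begin{proof}
For $N\ge\td$ let $V_N$ be the algebra generated by $C^{\pm1}$, the $k_i^{\pm1}$, all the $X^\pm_{i,r}$, and the $\varphi^\pm_{i,a}$ with $a\le N$. Its relations are those of $\Dr$ that involve only these generators, namely:
\begin{itemize}
\item $(K)$ and $\R$, with $C$ central;
\item $(XX)$ for modes $r,s$ with $|r+s|\le N$;
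\item $(HX)$ and $(HH)$ up to order $N$ in each of $u,u'$.
\end{itemize}
Then $\Dr=\varinjlim V_N$, and $\tau$ acts on each $V_N$.

\emph{No map $V_N\to\Dr$ is injective.} Take $m\in\ell\Z_+$ with $m>2N$. Let $W$ be the specialization of $\Uh$ at $\gamma_m^+=1$, with all other $\gamma$'s equal to $0$. The relations of $V_N$ are not affected by $\gamma_m^+$, so $V_N$ maps to $W$. Choose $i$ with $\td_i=1$. By \eqref{gamma}, the element $\psi_{i;m,0}-\psi_{i;m-1,1}$ is zero in $\Dr$ and equals $\pm1$ in $W$. By Proposition \ref{tri}, $W\ne0$.

Suppose now that $\Dr$ is finitely presented. It is then generated by a finite set $\Sigma$ consisting of $C^{\pm1}$, the $k_i^{\pm1}$, and some $X$'s, which we take to include all the $X^\pm_{i,0}$. The elements of $\tau^{\pm1}(\Sigma)$ are polynomials in $\Sigma$, and these finitely many identities hold in $V_N$ for all $N\ge N_0$. For such $N$, the subalgebra of $V_N$ generated by $\Sigma$ is stable under $\tau^{\pm1}$. It thus contains all the $X$'s, and so equals $V_N$.

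It follows that $V_{N_0}$ is finitely generated and maps onto each later $V_N$ and onto $\Dr$. The kernel of $V_{N_0}\to\Dr$ is then a finitely generated ideal, so it vanishes in some $V_N$. For this $N$ we get $V_N\cong\Dr$, a contradiction.
\end{proof}

\section{The TORSION of the DRINFELD--JIMBO PRESENTATION.}

In this section and the next we assume $(H_6)$. Let $\mathbf U_i$ be Lusztig's divided power form of quantum $\mathfrak{sl}_2$ over $\Oo$ with parameter $v_i$, and denote its divided powers by $e^{(n)},f^{(n)}$. A $\Z$-graded $\mathbf U_i$-module is \emph{integrable} if each vector is killed by $e^{(n)}$ and $f^{(n)}$ for all large $n$. Modules are allowed to have torsion.

\begin{lem}\label{sl2}
Let $x$ be a vector of weight $b$ in an integrable $\mathbf U_i$-module, with $f^{(n)}x=0$ for all $n\ge1$. If $b>0$, then $x=0$. If $b=0$, then $e^{(n)}x=0$ for all $n\geq1$.
\end{lem}

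\begin{proof}
Let $b>0$. We have $f^{(n)}e^{(n)}x=\pm\qb{b+n-1}nx$, so $\qb{b+n-1}n$ kills $x$ for all large $n$. By the $q$-Pascal identity the same holds with $b-1$ in place of $b$, and so on. At $b=1$ the coefficient is $1$.

Let $b=0$. Then $f^{(t)}e^{(n)}x$ vanishes for $t\ge n$, and it is a multiple of $e^{(n-t)}x$ for $t<n$. By induction on $n$, the first case applies to $e^{(n)}x$.
\end{proof}

\begin{defi}
Put $A_1=A$. Given $A_m$, let $A_m^\pm$ be the image of $A^\pm$, and let $M_m^\pm$ be the torsion of $A_m^\pm$ in degree $\pm m\delta$. Put $A_{m+1}=A_m/(M_m^+,M_m^-)$. The involution $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ exchanges the two signs.
\end{defi}

\begin{prop}\label{tors}
For every $m$:

i) $A_m=A_m^-\otimes A^0\otimes A_m^+$;

ii) the torsion of $A_m^+$ lies in degrees $\ge m\delta$;

iii) $M_m^\pm$ is central in $A_m$.
\end{prop}

\begin{proof}
We use induction on $m$, with the following additional statement.

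iv) For each $i\in I$ we have $A_m^+=\bigoplus_{a\geq 0}BE_i^a\cong B\otimes\Oo[E_i]$, where $B$ is a graded subalgebra and an integrable $\mathbf U_i$-module algebra. The operators $e^{(n)},f^{(n)}$ have degrees $\pm n\alpha_i$, and $e(x)=xE_i-v^{(\alpha_i|\deg x)}E_ix$.

\emph{Proof of iv) for $m=1$} (compare \cite[\S38.1]{Lu}). The algebra generated by the $E_j$, subject only to $S_{ij}=0$ for $j\neq i$, is $T\otimes\Oo[E_i]$. Here $T$ is the free algebra on the elements $e^c(E_j)$, for $j\neq i$ and $0\le c\le-a_{ij}$. For each $j$ these elements span a Weyl module, because $[-a_{ij}]_{v_i}!$ is a unit. So $T$ is an integrable $\mathbf U_i$-module algebra.

The remaining Serre elements $S_{jl}$ $(j\ne i)$ are killed by the two skew derivations that describe commutation with $F_i$. They therefore lie in $T$ and are lowest weight vectors there. The weight of $S_{jl}$ is $-\mu$, where
$$\mu=(1-a_{jl})|a_{ij}|+|a_{il}|\quad(l\ne i),\qquad\mu=(1-a_{ji})|a_{ij}|-2\quad(l=i).$$
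Inspection of the affine diagrams gives $\mu\le6$. Hence each $e^{(n)}S_{jl}$ is zero or a unit multiple of $e^nS_{jl}$. The ideal of $T$ generated by the $e^nS_{jl}$ is thus a $\mathbf U_i$-submodule, and we take $B$ to be the quotient.

\emph{Proof of ii).} Let $x\neq0$ be a torsion element of $A_m^+$ of minimal degree $\beta$, and fix $i$. In $x=\sum x_aE_i^a$ each $x_a$ is torsion, so $x\in B$ by minimality. Again by minimality, $f^{(n)}x=0$ for $n\geq1$. Lemma \ref{sl2} gives $(\beta|\alpha_i)\le0$.

This holds for all $i\in I$, and $(\beta|\delta)=0$. Hence $\beta$ is a multiple of $\delta$. The torsion in degree $n\delta$ with $n<m$ has already been removed, so $\beta\ge m\delta$.

\emph{Proof of iii).} Let $x\in M_m^+$. By ii), the skew derivations kill $x$, so $x$ commutes with every $F_i$. As above, $x\in B$ and $f^{(n)}x=0$. Lemma \ref{sl2} gives $e^{(n)}x=0$ for all $n\ge1$. In particular $x$ commutes with $E_i$.

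Since $M_m^\pm$ is central, i) passes to $A_{m+1}$. Since $M_m^+B$ is a submodule of $B$, so does iv).
\end{proof}

\begin{rem}\label{Pm}
Let $P_m$ be the image of $P$ in $A_m$. By Proposition \ref{tors} for $m$ and $m+1$, the torsion of $P_m$ in $\delta$-degrees $\le m$ is $P^0M_m^+$. The quotient of $P_m$ by its torsion is $\bar P$.
\end{rem}

\begin{prop}\label{cyc}
The $\Oo$-module $M=M_m^+$ is cyclic, and it is zero unless $m\in\ell\Z_+$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Let $P_+^0$ be the kernel of the counit on $P^0$. The triangular decomposition gives $P^0M=M\oplus P^0_+M$. Let $\Gamma$ be the quotient of $P_m$ by $P_+^0M$ and by all $\delta$-degrees $>m$. The torsion of $\Gamma$ is $M$, and $\Gamma/M$ is the truncation of $\bar P$.

Thus \emph{in every degree other than $m\delta$, elements of $\bar P$ lift uniquely to $\Gamma$, and identities of $\bar P$ hold in $\Gamma$}. This gives elements $X^\pm_{i,r}$ $(r\ge0)$ and $\varphi_{i,a}=\varphi_{i,a}^+$ $(a<m)$ of $\Gamma$. By Lemma \ref{int}, the $X$'s and the $K_i^{\pm1}$ generate $\Gamma$.

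Define $\psi_{i;r,s}\in\Gamma$ as in Remark \ref{tau}. If $\td_i\mid m$, put
$$\varphi_{i,m}=\psi_{i;0,m},\qquad c_i=\psi_{i;\td_i,m-\td_i}-\psi_{i;0,m}\in M.$$
If $\td_i\nmid m$, put $c_i=0$. We also set $\varphi_{i,0}=1$, and $\varphi_{i,a}=0$ if $\td_i\nmid a$. The relations $(HX)$ for $\Phi^+$, with $\gamma=0$, have nonzero weight, so they hold in $\Gamma$.

\emph{Step 2: commutators.} Write $g_{ji}(t)=\sum g_nt^n$ and $g_{ji}(t)^{-1}=\sum g'_nt^n$. Let $a\ge1$, $a+b=m$ and $r+s=b$, with $r,s\in\td_i\N$. Conjugate $\psi_{i;r,s}$ by $\Phi_j^+(u)$ and take the coefficient of $u^a$. The $\varphi$'s commute in $\delta$-degrees $<m$, so we obtain
\begin{equation}\label{c1}
[\varphi_{j,a},\varphi_{i,b}]=\sum_{n+n'=a}g_ng'_{n'}\,\psi_{i;r+n,s+n'}.
\end{equation}
For $j=i$ and $a=\td_i$, the right side is $g_a(\psi_{i;r+a,s}-\psi_{i;r,s+a})$, and $g_a$ is a unit. The left side does not depend on $r$. Therefore
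\begin{equation}\label{c2}
\psi_{i;r,m-r}=\varphi_{i,m}+(r/\td_i)\,c_i.
\end{equation}
Substituting \eqref{c2} into \eqref{c1} produces the logarithmic derivative of $g_{ji}$:
\begin{equation}\label{c3}
[\varphi_{j,a},\varphi_{i,b}]=p_{ji}(a)\,c_i,\qquad p_{ji}(a)=\frac1{\td_i}\sum_{\lambda\in\Lambda_{ij}}(\lambda^a-\lambda^{-a})\in\Oo.
\end{equation}
Here $\Lambda_{ij}$ is taken with parameter $v$. If $\td_i\nmid b$, both sides of \eqref{c3} are zero, so it holds in all cases.

\emph{Step 3: the $c_i$ generate $M$.} By \eqref{c2} and \eqref{c3}, all of $(K)$, $(HX)$, $(XX)$, $(HH)$ hold in $\Gamma/\sum\Oo c_i$, for modes $\ge0$ and $\gamma=0$. So this quotient is spanned by products $y^-hy^+$ of $\delta$-degree $\le m$. Here $h$ is an ordered monomial in the $K_i^{\pm1}$ and the $\varphi$'s, and $y^\pm$ runs over a homogeneous basis of the subalgebra generated by the $X^\pm$'s. Such bases exist because the components of nonzero weight are finitely generated and torsion free.

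By Theorem \ref{gen}, these products are linearly independent in $U$. So the quotient is torsion free, and $M=\sum\Oo c_i$.

\emph{Step 4: relations among the $c_i$.} Antisymmetry in \eqref{c3} gives
\begin{equation}\label{c4}
p_{ji}(a)c_i+p_{ij}(b)c_j=0\qquad(a+b=m,\ a,b\ge0).
\end{equation}
Let $i\neq j$ be adjacent, with $\td_i\le\td_j$. Then $p_{ij}(\td_j)=(v_i-v_i^{-1})[a_{ij}]_{v_i}$ is a unit. Taking $b=\td_j$ when $\td_j\mid m$, we find $c_j\in\Oo c_i$.

Choose $i\in I_0$ with $d_i=1$. If $\td>1$, choose it adjacent to a vertex $j$ with $\td_j=\td$. Every vertex of $I_0$ is reached from $i$ by a path along which the numbers $\td_l$ do not decrease. Hence $M=\Oo c_i$.

Suppose $M\ne0$, so that $c_i\ne0$ in $M\otimes\K$. Since $p_{ii}(1)$ is a unit, \eqref{c3} with $j=i$ and $a=1$ excludes $m=1$ and $m=2$. In $\K$ we have $p_{ii}(a)=\sum_\chi\epsilon_\chi\chi^a$, with signs satisfying $\epsilon_{\chi^{-1}}=-\epsilon_\chi$. Here $\chi$ runs over $\xi^{\pm1}$, and also over $\xi^{\pm2}$ if $i$ is exceptional. These values of $\chi$ are distinct. Relation \eqref{c4} with $j=i$ reads
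$$\sum_\chi\epsilon_\chi(1-\chi^{-m})\chi^a=0\qquad(0\le a\le m).$$
As $m\ge3$, the Vandermonde determinant gives $\xi^m=1$. In particular $m>4$.

Finally suppose $\td\nmid m$. For the neighbour $j$ chosen above we have $c_j=0$, so \eqref{c4} gives $p_{ji}(\td)c_i=0$. Now $p_{ji}(\td)$ is $\td$ times a unit, so $\operatorname{char}\K=\td$. Then $1$ is the only $\td$-th root of unity in $\bar\K$. In every case $\ell\mid m$.
\end{proof}

\section{The ISOMORPHISM $\Pi$ from $\DJu$ to $\Uh$.}

Call a word in $C^{\pm1},k_i^{\pm1},X^\pm_{i,r}$ \emph{short} if its positive modes add up to at most $3$ and its negative modes add up to at least $-3$.

\begin{lem}\label{short}
Let $y$ be an $\Oo$-combination of short words that vanishes in $U$. Then its reduction, evaluated in $\Ut$, lies in $\J^-_\K\otimes\Hh\otimes\Ff^+_\K+\Ff^-_\K\otimes\Hh\otimes\J^+_\K$.

Suppose moreover that the words have modes $\ge0$, and that each contains at most $3r_j$ letters $X^+_{j,*}$ and at most $3r_j$ letters $X^-_{j,*}$, for all $j$. Then the elements of $\J^\pm$ that occur can be taken to be combinations of short words with the same properties.
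\end{lem}

\begin{proof}
Straighten $y$ into $\Ff^-\otimes\Hh_\Oo\otimes\Ff^+$ by the relations with $\gamma=0$, counting $\varphi^\pm_{i,a}$ as having mode $\pm a$. No step increases the sum of the positive modes, the absolute sum of the negative modes, or the number of letters $X_{j,*}^\pm$. Since $\ell>3$, the instances of the relations that are used contain no $\gamma$ in $\Ut$ either. So the same computation is valid in $\Ut$.

The result lies in $\Ff'^-\otimes\Hh_\Oo\otimes\Ff'^+$, where $\Ff'^\pm$ is the span of the words with the stated properties. The modules $\Ff'^\pm/(\Ff'^\pm\cap\J^\pm)$ are torsion free. By Theorem \ref{gen}, their tensor product with $\Hh_\Oo$ embeds in $U$. Both claims follow.
\end{proof}

\begin{prop}\label{Pi}
There is a surjective graded homomorphism $\Pi:\DJu\to\Uh$ given, with $w,w'$ as in Lemma \ref{int}, by
$$K_i\mapsto k_i,\quad E_i\mapsto X^+_{i,0},\quad F_i\mapsto X^-_{i,0}\quad(i\in I_0),$$
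$$K_\delta\mapsto C,\quad E_0\mapsto\Pi(K_0)w,\quad F_0\mapsto w'\Pi(K_0)^{-1}.$$
Modulo the $\gamma$'s, it is the natural map $A_\K\to\bar A_\K=\bar U_\K$. The image of $P_\K$ is generated by $C^{\pm1}$, the $k_i^{\pm1}$ and the $X^\pm_{i,r}$ with $r\ge0$. It contains all the $\gamma_m^+$.
\end{prop}

\begin{proof}
Each term of a Drinfeld--Jimbo relation contains at most three letters $E_0$ and at most three letters $F_0$. After substitution, the relation is a combination of short words that vanishes in $U$. So $\Pi$ exists by Lemma \ref{short}.

The element $\psi_{i;\td_i,0}=\varphi^+_{i,\td_i}\in\bar A^+$ is a polynomial in the $E_j$, of degree $\td_i\delta$, and $\td_i\le3$. By Lemma \ref{short} this identity persists in $\Uh$, so $\varphi^+_{i,\td_i}\in\Pi(P_\K)$. By $(HX)$, the commutator $[\varphi^+_{i,\td_i},X^\pm_{i,r}]$ is $X^\pm_{i,r+\td_i}$ times a nonzero scalar and a power of $C$. Hence $\Pi(P_\K)$ contains all the $X^\pm_{i,r}$ with $r\ge0$. By Remark \ref{tau} it contains the $\varphi^+_{i,a}$ and the $\gamma_m^+$.

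The same argument with signs reversed completes the proof of surjectivity.
\end{proof}

\begin{thm}\label{iso}
Under $(H_6)$, the map $\Pi:\DJu\to\Uh$ is an isomorphism.
\end{thm}

\begin{proof}
For $m\in\ell\Z_+$ choose $c_m^\pm\in A^\pm$, of degree $\pm m\delta$, lifting a generator of $M_m^\pm$. Let $\Uh_m$ be the quotient of $\Uh$ by the $\gamma_n^\pm$ with $n<m$. We claim that $\Pi$ induces $\Pi_m:(A_m)_\K\to\Uh_m$, and that
\begin{equation}\label{lead}
\Pi_m(c_m^\pm)=\gamma_m^\pm z_m^\pm\qquad\text{with $z_m^\pm$ a central unit of }\Uh_m.
\end{equation}
By Proposition \ref{cyc}, $\Pi_m$ exists once \eqref{lead} is known for the smaller indices. We prove \eqref{lead} for the sign $+$; the other sign is symmetric.

The element $\Pi_m(c_m^+)$ has $\delta$-degree $m$ and vanishes modulo the $\gamma$'s. Its normal form involves only modes $\ge0$ and the $\gamma_n^+$ with $n\geq m$. So it equals $\gamma_m^+z$, with $z$ of $\delta$-degree $0$.

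By Proposition \ref{Pi}, $\gamma_m^+=\Pi_m(x)$ for some $x\in(P_m)_\K$ of $\delta$-degree $m$. This $x$ vanishes in $\bar P_\K$. By Remark \ref{Pm}, $x=z'c_m^+$ with $z'\in P^0_\K$. Now $\gamma_m^+$ is not a zero divisor in $\Uh_m$, by Proposition \ref{tri}. Hence $\Pi_m(z')z=1$. Also $z$ is central, because $c_m^+$ is central in $A_m$ and $\Pi_m$ is onto. This proves \eqref{lead}.

Let $b^\pm$ run over homogeneous lifts to $A^\pm_\K$ of a basis of $\bar A^\pm_\K$. Put $(c^\pm)^{\mathbf a}=(c_\ell^\pm)^{a_1}(c_{2\ell}^\pm)^{a_2}\cdots$. The kernel of $A_m^\pm\to A_{m+1}^\pm$ is $c_m^\pm A_m^\pm$ for $m\in\ell\Z_+$, and is zero for other $m$. By induction on the degree, the elements $(c^\pm)^{\mathbf a}b^\pm$ span $A^\pm_\K$. So $\DJu$ is spanned by the products
\begin{equation}\label{span}
(c^-)^{\mathbf a'}b^-\,K_\beta\,(c^+)^{\mathbf a}b^+,
\end{equation}
where $K_\beta$ runs over the monomials in the $K_i^{\pm1}$.

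Filter the free $Z$-module $\Uh$ by giving $\gamma_m^\pm$ the valuation $1/m$. The associated graded algebra is $Z\otimes\bar A_\K$. By \eqref{lead}, the lowest term of $\Pi(c_m^\pm)$ is $\gamma_m^\pm$ times a central unit of $\bar A_\K$. So the image of \eqref{span} has lowest term
$$(\gamma^-)^{\mathbf a'}(\gamma^+)^{\mathbf a}\otimes z_{\mathbf a',\mathbf a}\,b^-K_\beta b^+,$$
where $z_{\mathbf a',\mathbf a}$ is a unit depending only on $\mathbf a'$ and $\mathbf a$. These terms are linearly independent. Hence $\Pi$ is injective.
\end{proof}

\begin{cor}\label{char}
Under $(H_6)$, $\DJu$ is a free module over the central polynomial subalgebra $\Pi^{-1}(Z)$. Its quotient by the elements $\Pi^{-1}(\gamma_m^\pm)$ is the specialization $\bar A_\K$. Moreover
$$\sum_\beta\dim(\mathcal U_q^{DJ,+})_\beta\,e^\beta=\prod_{\alpha>0}(1-e^\alpha)^{-\operatorname{mult}\alpha}\prod_{m\in\ell\Z_+}(1-e^{m\delta})^{-1}.$$
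\end{cor}

\begin{proof}
The first two assertions follow from Proposition \ref{tri}. The elements $(c^+)^{\mathbf a}b^+$ are a basis of $A^+_\K$, and $\bar A^+_\K$ has the same character as $U^+$.
\end{proof}

\begin{rem}\label{small}
Some small orders must be excluded. In type $A_1^{(1)}$ with $[3]_q=0$, the Serre relations say only that $E_0^3$ and $E_1^3$ are central in $\mathcal U_q^{DJ,+}$. This algebra then maps onto $\K\langle E_0,E_1\rangle/(E_0^3,E_1^3)$, which has exponential growth. The series in Corollary \ref{char} has subexponential growth, and so does the character of $\bar A^+_\K$. So the corollary fails here, and one also sees directly that $\DJu\neq\bar A_\K$.
\end{rem}

\section{The RELATIONS.}

It remains to show that the relations $\R$ imply all of $\J^\pm$. Put $\kappa_i=2$ if $i$ is exceptional and $\kappa_i=1$ otherwise.

\begin{lem}\label{low}
Let $y\in\J^\pm$ be a combination of words with modes $\ge0$, of weight $\pm\beta=\pm\sum\beta_i\alpha_i$ and $\delta$-degree $d$. Suppose that $[m]_{q_i}\ne0$ for all $i\in I_0$ and $1\le m\le\beta_i+\kappa_id$. Then the reduction of $y$ vanishes in $\Us$.
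\end{lem}

\begin{proof}
We treat $\J^+$; the argument for $\J^-$ is its mirror image. We use induction on $\beta$, the case $\beta=0$ being trivial. The form is positive definite on weights, so there is $i\in I_0$ with $b=(\beta|\alpha_i)/d_i>0$. Put $E=X^+_{i,0}$, $F=X^-_{i,0}$, and
$$e(x)=xE-v^{(\alpha_i|\deg x)}Ex.$$

\emph{Step 1.} Let $\mathcal B\subset\Ff^+$ be the subalgebra generated by the $e^c(X^+_{j,r})$ with $c,r\ge0$ and $(j,r)\ne(i,0)$. Write $y=\sum y_aE^a$ with $y_a\in\mathcal B$.

On words with modes $\geq0$, the constant term $\rho$ of $\partial_i^-(u)$ is a skew derivation. It kills $\mathcal B$, and it sends $y_aE^a$ to a nonzero multiple of $y_aE^{a-1}$ for $a>0$. It preserves $\J^+$ by Proposition \ref{tri}, and $\Ff^+/\J^+$ is torsion free. By descending induction on $a$, all the $y_a$ lie in $\J^+$. Those with $a>0$ vanish in $\Us$ by the inductive hypothesis. So we may assume $y\in\mathcal B$.

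\emph{Step 2.} From now on we work in $\Us$, with $q$ in place of $v$. By \eqref{der} and Proposition \ref{tri}, $[y,F]$ is an $\Hh$-combination of elements of $\J^+$ with modes $\ge0$, weight $\beta-\alpha_i$ and $\delta$-degree $\le d$. These vanish by induction.

Put $f(x)=k_i^{-1}[x,F]$, so that $f(y)=0$. A direct computation gives $ef(x)-fe(x)=[b']_{q_i}x$ for homogeneous $x$, where $b'=(\deg x|\alpha_i)/d_i$. Hence, for $N\geq1$,
\begin{equation}\label{fe}
f^Ne^Ny=\pm[N]_{q_i}!\,[b]_{q_i}[b+1]_{q_i}\cdots[b+N-1]_{q_i}\,y.
\end{equation}

\emph{Step 3.} Let $B'\subset\Us$ be the subalgebra generated by the following elements:
\begin{itemize}
\item the $X^+_{i,r}$ with $r>0$;
\item $e(X^+_{i,1})$, if $i$ is exceptional;
\item the $e^c(X^+_{j,r})$ with $j\ne i$, $r\ge0$ and $0\le c\le-a_{ij}$.
\end{itemize}
Relations $(X1)$ and $(X2)$ with $s=0$ give $e(X^+_{i,r})\in B'$ for $r>0$. Relation $(X3)$ says that $e^2(X^+_{1,1})=0$, and $(S)$ says that $e^{1-a_{ij}}(X^+_{j,r})=0$. So $B'$ is stable under the skew derivation $e$, and it contains $y$.

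The weight $\beta'$ and the $\delta$-degree $d'$ of each generator of $B'$ satisfy
$$\beta'_i\le\kappa_id'-\sum_{j\ne i}a_{ij}\beta'_j.$$
The same then holds for every nonzero homogeneous element of $B'$. Put $N=\beta_i+\kappa_id-b+1$. If $N\le0$, the inequality forces $y=0$. Otherwise it forces $e^Ny=0$. In that case $N\le b+N-1=\beta_i+\kappa_id$, so the coefficient in \eqref{fe} is nonzero, and again $y=0$.
\end{proof}

\begin{thm}\label{rel}
Let $L=12$ in type $A_{2n}^{(2)}$, and $L=3+3\max_ir_i$ in the other types. Thus $6\le L\le21$, and $L=6$ in type $A_n^{(1)}$. Under $(H_L)$, the projection $\Us\to\Uh$ is bijective. Consequently, for every choice of $\R$,
$$\DJu\cong\Us\qquad\text{and}\qquad\Dr\cong\bar A_\K.$$
\end{thm}

\begin{proof}
Consider the defining relations of $P$, and the identities expressing $\psi_{i;\td_i,0}$ as a polynomial in the $E_j$. Substitute $E_0=K_0w$. We obtain combinations of short words with modes $\ge0$, in which each of $X^+_{j,*}$ and $X^-_{j,*}$ occurs at most $3r_j$ times. Indeed each term has at most three letters $E_0$, we have $\td_i\le3$, and $1-a_{jl}\le3r_j$ for $j\in I_0$ and $l\in I$.

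Since $3r_j+3\kappa_j\le L$, Lemmas \ref{short} and \ref{low} show that all these identities hold in $\Us$. Hence the restriction of $\Pi$ to $P_\K$ lifts to $\Pi':P_\K\to\Us$. As in Proposition \ref{Pi}, the image of $\Pi'$ contains all the $X^\pm_{i,r}$ with $r\ge0$.

The algebra $P_\K$ embeds in $\DJu$, and $\Pi$ is injective by Theorem \ref{iso}. So the projection $\Us\to\Uh$ is injective on the image of $\Pi'$. Therefore every element of $\J^\pm$ with modes $\ge0$ vanishes in $\Us$.

Any element of $\J^\pm$ is carried to one with modes $\geq0$ by a power of $\tau$, and $\tau$ is an automorphism of $\Us$. So all of $\J^\pm$ vanishes in $\Us$.
\end{proof}

\begin{thm}\label{main}
Let $\K$ be any field, and let $q\in\K^\times$ satisfy $q_i^2\ne1$ for all $i\in I$. In every affine type, the $\K$-algebras $\DJu$ and $\Dr$ are isomorphic if and only if $q$ is not a root of unity. In that case the reduction of the formulas of Theorem \ref{gen} gives an isomorphism.
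\end{thm}

\begin{proof}
If $q$ is a root of unity, then $\DJu$ is finitely presented and $\Dr$ is not (Theorem \ref{nfp}).

Otherwise $(H_L)$ holds for every $L$, and $\ell=\infty$. Then $A=\bar A$ by Propositions \ref{tors} and \ref{cyc}, and $\Dr\cong\bar A_\K=\DJu$ by Theorem \ref{rel}.
\end{proof}

\section{APPENDIX: NOTATIONS.}

\begin{center}
\begin{tabular}{lll}
$\td_i,\ \td_{ij},\ \td,\ r_i$ & data of the diagram & \S1\\
$(H_L),\ \xi,\ \ell$ & conditions on $q$ and its order & \S1\\
$\Lambda_{ij},\ g_{ij},\ \eta_i$ & structure functions and signs & \S1\\
$\R,\ Z,\ \gamma_m^\pm,\ \sigma_i^\pm$ & relations and central parameters & \S2\\
$\Ut,\ \Us,\ \Dr,\ \Hh$ & algebras in loop generators & \S2\\
$\tau,\ \psi_{i;r,s}$ & translation, normalized commutators & \S2\\
$\Oo,\ v,\ U,\ A,\ \bar A,\ P,\ \bar U$ & generic algebra and integral forms & \S3\\
$\Ff^\pm,\ \J^\pm$ & free algebras and generic relations & \S3\\
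$\partial_i^\pm,\ \Uh$ & skew derivations, quotient of $\Us$ by $\J^\pm$ & \S4\\
$A_m,\ M_m^\pm,\ P_m$ & successive removal of the torsion & \S6\\
$\Pi$ & the isomorphism $\DJu\to\Uh$ & \S7
\end{tabular}
\end{center}

\end{document}
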